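\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\title{Compact Analytic Loops, Triple Fibrations and Finite $H$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{abstract}
A compact connected smooth loop, that is, a compact Lie group without the associative law, is a parallelizable $H$-space. We prove the converse up to a Lie group factor: a closed connected manifold $M$ is a stably parallelizable $H$-space if and only if $M\times G$ carries an analytic loop structure for some simply connected compact Lie group $G$. Every homotopy class of multiplications on $M$ is realized, and the number of simple factors of $G$ does not depend on $M$.

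It follows that every finite $H$-space is, up to homotopy, a direct factor of a compact analytic loop. In particular there are simply connected compact analytic loops with torsion at any given prime, and others whose rational cohomology is not that of any product of Lie groups and $7$-spheres.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to determine, up to a Lie group factor, which closed manifolds carry a smooth loop structure. We first describe the problem and the ideas behind its solution.

A smooth loop is a manifold with a smooth multiplication that has a unit and whose left and right translations are diffeomorphisms. The study of analytic and topological loops was begun by Malcev \cite{Mal} and Hofmann \cite{Ho}; see \cite{HS} and \cite{NS} for accounts. The basic compact examples are the compact Lie groups and the sphere $S^7$ of unit octonions. Let us call a connected loop \emph{classical} if its universal cover is homotopy equivalent to a product of a compact Lie group and copies of $S^7$. Compact connected analytic Moufang loops are classical \cite{HS}, and so are, to our knowledge, all loops on closed manifolds in the literature. Much of the structure theory concerns loops whose translations generate a compact group or a Lie group \cite{Hu,NS,FS}, where the topology is governed by Scheerer's work on homogeneous $H$-spaces \cite{Sc}.

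A loop is in particular an $H$-space, and this accounts for the general restrictions known on its topology, starting with Hopf's theorem \cite{Hp}. Since the example of Hilton and Roitberg \cite{HR}, however, many finite $H$-spaces have been found that are far from classical \cite{Z,Ha,ABGP}. The problem is to decide how much of this variety survives when the translations are required to be diffeomorphisms of a closed manifold, and not merely homotopy equivalences. Surgery theory replaces many finite $H$-spaces by manifolds \cite{CW,BKNP}, but it leaves the multiplication a homotopy class.

We show that all of it survives. If $M$ is a closed, connected, stably parallelizable manifold with a multiplication $\mu$, then there is an analytic loop structure on $M\times G$, where $G$ is a product of eleven spin groups, for which the projection to $M$ is an $H$-map (Theorem \ref{thm_main}). The hypotheses on $M$ are also necessary. As a consequence every finite $H$-space is, up to homotopy, a direct factor of a compact analytic loop (Corollary \ref{cor_finite}).

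The proof treats the two factors and their product on an equal footing. The graph of $\mu$ has three projections to $M\times M$. They are homotopy equivalences, and for a loop they are diffeomorphisms. It turns out to be enough to enlarge the graph to a manifold $W\to M^3$ whose three projections are trivial bundles with a Lie group as fibre. Each projection separately can be made such a bundle by means of the $s$-cobordism theorem and the Kahn--Priddy theorem. The difficulty is that any two projections have a coordinate in common, so that improving one of them spoils the others. We overcome it by letting each coordinate move along a broken geodesic, the three geodesics having a fixed, large total energy. A critical point of one projection can then only occur where the geodesic attached to the forgotten coordinate is constant. This confines the three problems to three different parts of the parameter space, where they can be solved independently.

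In Section \ref{sec_background} we recall what we need about loops and isotopy, and explain how a triple fibration gives a loop. Section \ref{sec_sprays} contains the computation with broken geodesics, which is used in Section \ref{sec_fibering} to make three projections into bundles at once. The main theorem is proved in Section \ref{sec_main}. In Section \ref{sec_particular} we deduce that compact analytic loops can have torsion at every prime, and that they need not be classical even rationally. A lemma from stable homotopy theory is proved in the appendix.

Throughout, manifolds and maps between them are smooth, and $H$-spaces are connected and have the homotopy type of CW complexes. An $H$-space is \emph{finite} if it is homotopy equivalent to a finite complex. Indices $i\in\{1,2,3\}$ are read modulo $3$, and $\pr$ denotes the projection of a product onto the factor indicated by the context.

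\section{Background}\label{sec_background}
\subsection{Loops and isotopy}
A \emph{smooth quasigroup} is a manifold $E$ with a map $*:E\times E\to E$ such that the shear maps
\[(p,q)\mapsto(p,p*q)\qquad\text{and}\qquad(p,q)\mapsto(p*q,q)\]
are diffeomorphisms of $E\times E$. It is a \emph{smooth loop} if it has a two-sided unit. It is \emph{analytic} if $E$, the shear maps and their inverses are real analytic. We write $L_a$ and $R_a$ for the translations $p\mapsto a*p$ and $p\mapsto p*a$.

By a \emph{multiplication} on a connected space $X$ we mean an $H$-space structure $\mu:X\times X\to X$. Its translations are homotopic to the identity, and its shear maps are homotopy equivalences by Whitehead's theorem. A map $\pi:(E,*)\to(X,\mu)$ is an \emph{$H$-map} if $\pi\circ *\simeq\mu\circ(\pi\times\pi)$. We use this term also when $*$ has no unit.

The unit and analyticity come for free, the former by Albert's principal isotopy \cite{Al}.

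\begin{Lma}\label{lem_isotope}
Let $(E,*)$ be a compact connected smooth quasigroup and let $\pi:(E,*)\to(X,\mu)$ be an $H$-map to an $H$-space. Then the manifold $E$ carries an analytic loop structure for which $\pi$ is an $H$-map.
\end{Lma}

\begin{proof}
Give $E$ a compatible analytic structure and approximate $*$ in the $C^1$-topology by an analytic map \cite[\S 2.5]{Hi}. A close approximation is homotopic to $*$, and its shear maps are still diffeomorphisms. Their inverses are analytic by the inverse function theorem. We may thus assume that $*$ is analytic. Fix $a\in E$ and set
\[p\cdot q=R_a^{-1}(p)*L_a^{-1}(q).\]
This is an analytic loop with unit $a*a$. Since $\pi R_a\simeq\mu(\pi,\pi(a))\simeq\pi$, we have $\pi R_a^{-1}\simeq\pi$, and likewise $\pi L_a^{-1}\simeq\pi$. Hence $\pi$ remains an $H$-map.
\end{proof}

\subsection{Triple fibrations}
It is classical that a quasigroup structure on $E$ amounts to a subset of $E^3$ which projects bijectively to each pair of coordinates. We allow these projections to have fibres. Let $M$ be a closed connected manifold and $F$ a compact connected Lie group. A \emph{triple fibration} over $M$ with fibre $F$ is a map $(x_1,x_2,x_3):W\to M^3$ such that each
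\[(x_i,x_{i+1}):W\to M\times M\]
is a trivial smooth bundle with fibre $F$. No compatibility between the three trivializations is required.

\begin{Prp}\label{prop_loop}
Let $\mu$ be a multiplication on $M$ and let $(x_1,x_2,x_3):W\to M^3$ be a triple fibration with fibre $F$ such that $x_3\simeq\mu\circ(x_1,x_2)$. Then $E=M\times F\times F$ carries an analytic loop structure for which the projection $\pi:E\to M$ is an $H$-map.
\end{Prp}

\begin{proof}
Choose maps $a_i:W\to F$ such that each $(x_{i+1},x_{i+2},a_i):W\to M\times M\times F$ is a diffeomorphism. Set
\[\Gamma=\bigl\{(w,s_1,t_1,s_2,t_2,s_3,t_3)\in W\times F^6\mid a_i(w)=s_{i+1}t_{i+2}\text{ for }i=1,2,3\bigr\}.\]
The equations determine the $t_i$ from $w$ and the $s_i$, so $\Gamma$ is a submanifold diffeomorphic to $W\times F^3$. Define $q_i:\Gamma\to E$ by $q_i=(x_i(w),s_i,t_i)$.

We claim that $(q_1,q_2):\Gamma\to E\times E$ is a diffeomorphism. Prescribe the values of $x_1(w),s_1,t_1$ and $x_2(w),s_2,t_2$. The equation $a_3(w)=s_1t_2$ then determines $w$. The remaining two equations give $t_3=s_2^{-1}a_1(w)$ and $s_3=a_2(w)t_1^{-1}$. This defines a smooth inverse. By cyclic symmetry $(q_2,q_3)$ and $(q_3,q_1)$ are diffeomorphisms as well.

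It follows that $*=q_3\circ(q_1,q_2)^{-1}$ is a smooth quasigroup structure on $E$. The point $w$ attached to $(p,q)\in E\times E$ satisfies $x_1(w)=\pi(p)$, $x_2(w)=\pi(q)$ and $x_3(w)=\pi(p*q)$, so $\pi$ is an $H$-map. We conclude with Lemma \ref{lem_isotope}.
\end{proof}

\subsection{Submersions}\label{subsec_submersions}
Two submersions $V\to B$ are called \emph{regularly homotopic} if they are joined by a smooth path of submersions. If $V$ is closed and $B$ is connected, they are then isomorphic fibre bundles over $B$. Indeed, the path defines a proper submersion $V\times[0,1]\to B\times[0,1]$, to which Ehresmann's theorem applies. Note also that regular homotopy is preserved by precomposition with a submersion. We will use this to replace a factor $S^{k-1}$ of $V$ by the group $\Spin(k)$.

\section{Sprays}\label{sec_sprays}
In this section and the next, $M$ is a closed, connected, parallelizable manifold of dimension $m\geq1$. We fix a framing of $M$ and the Riemannian metric for which it is orthonormal.

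Let $B^k\subset\R^k$ be the open ball of radius $3$ about the origin. For a map $\varphi:B^k\times M\to M$ we write $\varphi_u=\varphi(u,\cdot)$. If $\xi$ is a covector at $\varphi(u,p)$, we write its pull-back at $(u,p)$ as
\[\varphi^*\xi=(\alpha,\eta)\in\R^k\oplus T_p^*M.\]
Given $R>0$, we call $\varphi$ a \emph{spray of rank $k$ and strength $R$} if
\begin{enumerate}
\item[(S1)] each $\varphi_u$ is a diffeomorphism and $\varphi_0=\Id$, and
\item[(S2)] whenever $\varphi^*\xi=(\alpha,\eta)$ at $(u,p)$ with $\alpha\in\R u$, we have $|\alpha|=R|\eta|$.
\end{enumerate}
By (S1), $\eta$ vanishes only if $\xi$ does. The name is borrowed from Gromov \cite{Gr}. Our sprays come from Morse's spaces of broken geodesics \cite[\S 16]{Mi}.

\begin{Lma}\label{lem_spray}
There are sprays on $M$ of arbitrarily large strength, and of rank at least $5$.
\end{Lma}

\begin{proof}
Identify each tangent space with $\R^m$ by the framing, and set $e_v(p)=\exp_p(v)$ for $v\in\R^m$. Choose $\delta>0$ such that $3\delta$ is less than the injectivity radius and $e_v$ is a diffeomorphism for $|v|\leq3\delta$. Let $r\geq5$ and $k=rm$. For $u=(u^1,\ldots,u^r)\in B^k$ set
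\[\varphi_u=e_{\delta u^r}\circ\cdots\circ e_{\delta u^1}.\]
Then (S1) holds, and we will prove (S2) with $R=\delta\sqrt r$.

Put $p_0=p$ and $p_j=e_{\delta u^j}(p_{j-1})$. The map $(u,p)\mapsto(p_0,\ldots,p_r)$ is a diffeomorphism from $B^k\times M$ onto an open subset of $M^{r+1}$, and in these coordinates
\[\mathcal E:=\delta^2|u|^2=\sum_{j=1}^r d(p_{j-1},p_j)^2.\]
Let $w_j^-$ and $w_j^+$ be the initial and final velocity of the minimal geodesic from $p_{j-1}$ to $p_j$, parametrized by $[0,1]$. The first variation formula reads
\begin{equation}\label{eq_variation}
d\mathcal E=2\sum_{j=1}^r\bigl(\langle w_j^+,dp_j\rangle-\langle w_j^-,dp_{j-1}\rangle\bigr).
\end{equation}
Assume that $\xi\neq0$ and $\varphi^*\xi=(\alpha,\eta)$ with $\alpha=2c\delta^2u$ for some $c\in\R$. This means that
\[\xi\circ dp_r-\eta\circ dp_0=c\,d\mathcal E.\]
The left hand side is non-zero, whence $c\neq0$. Comparing with \eqref{eq_variation}, we find $w_j^+=w_{j+1}^-$ for $0<j<r$ and $|\eta|=2|c|\,|w_1^-|$. In particular the $r$ segments have the same length, which must be $\delta|u|/\sqrt r$. Thus
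\[|\alpha|=2|c|\delta^2|u|=\delta\sqrt r\,|\eta|.\qedhere\]
\end{proof}

\section{Fibering}\label{sec_fibering}
\subsection{Homotopic submersions}
We first show that homotopic submersions to $M$ become regularly homotopic after multiplying the source by two spheres. This requires a family of functions on $S^3$ whose critical points pass from one region to another without ever lying in between.

\begin{Lma}\label{lem_functions}
There are a function $\lambda:S^3\to[0,1]$ and a smooth family of functions $r_t:S^3\to[1,2]$, $t\in[0,1]$, with the following property. If $A_0=\supp\lambda$, $A_1=\supp(1-\lambda)$ and
\[K=\bigl(\{0\}\times A_0\bigr)\cup\bigl([0,1]\times(A_0\cap A_1)\bigr)\cup\bigl(\{1\}\times A_1\bigr),\]
then $q$ is a regular point of $r_t$ for every $(t,q)\in K$.
\end{Lma}

\begin{proof}
View $S^3$ in $\mathbb C^2$, let $\zeta$ be the Hopf vector field and let $h=|z_1|^2$. Then $\zeta h=0$, and the critical set $C$ of $h$ consists of two Hopf circles. Choose $\lambda$ equal to $0$ near one point of each circle and equal to $1$ near another. Then $A_0$ and $A_1$ each miss an arc of both circles. Hence for $j=0,1$ there is a function $g_j$ on $S^3$ with $\zeta g_j>0$ on $C\cap A_j$. Set $g_t=(1-t)g_0+tg_1$ and
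\[r_t=\tfrac54+\tfrac12h+\varepsilon g_t,\qquad\varepsilon>0.\]
We have $\zeta g_t>0$ on $K\cap([0,1]\times C)$, and therefore on an open neighbourhood $U$ of this set in $K$. On $U$ we get $\zeta r_t=\varepsilon\zeta g_t>0$. On the compact set $K\setminus U$ the form $dh$ does not vanish. Thus any small $\varepsilon$ will do.
\end{proof}

\begin{Prp}\label{prop_regular}
Let $V$ be a closed manifold and let $f_0,f_1:V\to M$ be homotopic submersions. If $k$ is the rank of a spray of sufficiently large strength, then $f_0\circ\pr$ and $f_1\circ\pr$ are regularly homotopic as maps $V\times S^3\times S^{k-1}\to M$.
\end{Prp}

\begin{proof}
Choose a smooth homotopy $f_\theta$, $\theta\in[0,1]$, and let $\lambda$, $r_t$ and $K$ be as in Lemma \ref{lem_functions}. Let $\varphi$ be a spray whose strength $R$ satisfies
\begin{equation}\label{eq_strength}
R\cdot\min_K|dr_t|>\max|\partial_\theta f_\theta|\cdot\max|d\lambda|.
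\end{equation}
For $t\in[0,1]$ and a function $\ell:S^3\to[0,1]$, define
\[H_{t,\ell}(v,q,e)=\varphi\bigl(r_t(q)e,\,f_{\ell(q)}(v)\bigr),\qquad(v,q,e)\in V\times S^3\times S^{k-1}.\]
Shrinking $r_t$ to $0$ and using (S1), we see that $H_{0,0}$ is regularly homotopic to $f_0\circ\pr$ and $H_{1,1}$ to $f_1\circ\pr$. We join them by letting $(t,\ell)$ run successively through
\[(0,s\lambda),\qquad(s,\lambda),\qquad\bigl(1,s+(1-s)\lambda\bigr),\qquad 0\leq s\leq1.\]
Along this path $|d\ell|\leq|d\lambda|$, and $0<\ell(q)<1$ implies $(t,q)\in K$.

Suppose that one of these maps is not a submersion at $(v,q,e)$. Then $H_{t,\ell}^*\xi=0$ for some $\xi\neq0$. Write $\varphi^*\xi=(\alpha,\eta)$, so that $\eta\neq0$. Varying $v$, we find that $\eta$ annihilates the image of $df_{\ell(q)}$. Hence $0<\ell(q)<1$ and $(t,q)\in K$. Varying $e$, we find $\alpha\in\R e$, so $|\langle\alpha,e\rangle|=R|\eta|$ by (S2). Finally, varying $q$ gives
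\[\langle\alpha,e\rangle\,dr_t+\eta(\partial_\theta f_\theta)\,d\ell=0,\]
which contradicts \eqref{eq_strength}.
\end{proof}

\subsection{Three projections at once}
The next proposition is the central step. We are given three submersions to $M\times M$, in which each coordinate appears in two versions $f_i$ and $g_i$, and we merge the two versions into one.

\begin{Prp}\label{prop_triple}
Let $V$ be a closed manifold and let $f_i,g_i:V\to M$, $i=1,2,3$, be maps such that, for each $i$,
\begin{enumerate}
\item $(f_i,g_{i+1}):V\to M\times M$ is a submersion, and
\item the submersions $f_i$ and $g_i$ are regularly homotopic.
\end{enumerate}
Then there are an integer $k\geq5$ and maps $x_1,x_2,x_3:V\times S^{3k-1}\to M$ such that each $(x_i,x_{i+1})$ is a submersion regularly homotopic to $(f_i,g_{i+1})\circ\pr$.
\end{Prp}

\begin{proof}
\emph{Choice of the constants.} Choose $Y_i:V\times[0,1]\to M$ such that every $Y_i(\cdot,\theta)$ is a submersion, $Y_i(\cdot,0)=g_i$ and $Y_i(\cdot,1)=f_i$. By compactness there are $c_0,c_1>0$ such that
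\begin{equation}\label{eq_bounds}
c_0|\eta|\leq|\eta\circ d_vY_i|\leq c_1|\eta|
\end{equation}
for all $i$, all $(v,\theta)$ and all covectors $\eta$ at $Y_i(v,\theta)$. Here $d_v$ is the differential along $V$, on which we have fixed a metric. Choose $0<\varepsilon\leq\frac12$ with $4\varepsilon c_1<c_0$, and a smooth function $\beta:\R\to[0,1]$ with $\beta(0)=0$ and $\beta=1$ on $[\varepsilon^2,\infty)$. Set
\[C=2\max_{[0,1]}|\beta'|\cdot\max_{i,v,\theta}|\partial_\theta Y_i|.\]
Lastly, let $\varphi$ be a spray of strength $R>2C$ and rank $k\geq5$.

\smallskip

\noindent\emph{The maps.} Write the points of $S^{3k-1}$ as $u=(u_1,u_2,u_3)$ with $u_i\in\R^k$, and define
\[x_i(v,u)=\varphi\Bigl(u_i,\,Y_i\bigl(v,\beta(|u_{i+1}|^2)\bigr)\Bigr).\]
By cyclic symmetry it suffices to treat the pair $(x_1,x_2)$. For $s\in[0,1]$ set
\begin{align*}
x_1^s(v,u)&=\varphi\bigl(u_1,Y_1(v,\theta_1)\bigr),&\theta_1&=1-s+s\beta(|u_2|^2),\\
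x_2^s(v,u)&=\varphi\bigl(u_2,Y_2(v,\theta_2)\bigr),&\theta_2&=s\beta(|u_3|^2).
\end{align*}
For $s=1$ this is $(x_1,x_2)$. For $s=0$ it is $(\varphi_{u_1}f_1(v),\varphi_{u_2}g_2(v))$, which by (S1) is regularly homotopic to $(f_1,g_2)\circ\pr$, as one sees by scaling $u_1$ and $u_2$ down to $0$. It remains to show that $(x_1^s,x_2^s)$ is a submersion for every $s$.

\smallskip

\noindent\emph{Critical points lie in $\{u_3=0\}$.} Suppose that $(x_1^s)^*\xi_1+(x_2^s)^*\xi_2=0$ at $(v,u)$, with $(\xi_1,\xi_2)\neq0$. Write $\varphi^*\xi_j=(\alpha_j,\eta_j)$, and normalize so that $|\eta_1|^2+|\eta_2|^2=1$. The formulae for $x_j^s$ make sense for $u$ near the unit sphere in $\R^{3k}$. Varying $u$ on the sphere, we obtain a Lagrange multiplier $\kappa\in\R$ with
\begin{equation}\label{eq_lagrange}
\alpha_1=\kappa u_1,\qquad\alpha_2+b_2u_2=\kappa u_2,\qquad b_3u_3=\kappa u_3,
\end{equation}
where
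\[b_2=2s\beta'(|u_2|^2)\,\eta_1(\partial_\theta Y_1),\qquad b_3=2s\beta'(|u_3|^2)\,\eta_2(\partial_\theta Y_2).\]
Note that $|b_2|,|b_3|\leq C$. By \eqref{eq_lagrange} we have $\alpha_j\in\R u_j$, so (S2) gives
\begin{equation}\label{eq_norms}
R|\eta_1|=|\kappa|\,|u_1|,\qquad R|\eta_2|=|\kappa-b_2|\,|u_2|.
\end{equation}
Squaring and adding, we get $R\leq|\kappa|+C$, whence $|\kappa|>C$. The last equation of \eqref{eq_lagrange} now forces $u_3=0$.

\smallskip

\noindent\emph{There are no critical points in $\{u_3=0\}$.} Since $u_3=0$ we have $\theta_2=0$, and varying $v$ gives
\begin{equation}\label{eq_v}
\eta_1\circ d_vY_1(\cdot,\theta_1)+\eta_2\circ dg_2=0.
\end{equation}
If $|u_2|\geq\varepsilon$, then $\theta_1=1$, and \eqref{eq_v} contradicts the assumption that $(f_1,g_2)$ is a submersion. If $|u_2|<\varepsilon$, then $|u_1|\geq\frac12$. Since $|\kappa-b_2|\leq2|\kappa|$, it follows from \eqref{eq_norms} that $|\eta_2|\leq4\varepsilon|\eta_1|$, and in particular $\eta_1\neq0$. Then \eqref{eq_bounds} and \eqref{eq_v} yield
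\[c_0|\eta_1|\leq c_1|\eta_2|\leq4\varepsilon c_1|\eta_1|,\]
contrary to the choice of $\varepsilon$.
\end{proof}

\section{Realization}\label{sec_main}
\subsection{One projection at a time}
In order to apply the previous section, we must first turn a single homotopy equivalence into a trivial bundle whose fibre is a Lie group. Mazur's argument \cite{Maz} gives a product of spheres as fibre, and the appendix allows us to pass from spheres to groups.

\begin{Prp}\label{prop_stable}
For each $d$ there is an integer $n\geq5$ with the following property. If $h:Y\to Y'$ is a homotopy equivalence of closed, connected, stably parallelizable $d$-manifolds, then there is a diffeomorphism
\[\Phi:Y\times S^3\times\Spin(n)\to Y'\times S^3\times\Spin(n)\]
such that $\pr\circ\Phi\simeq h\circ\pr$ as maps to $Y'$.
\end{Prp}

\begin{proof}
Let $n\geq d+6$ be given by Lemma \ref{lem_KP} for $D=d+3$. By general position, the map $(h,0)$ from $Y$ to the interior of $Y'\times D^n$ is homotopic to an embedding. Its normal bundle is stably trivial of rank $n>d$, hence trivial. Removing the interior of a tubular neighbourhood $T\cong Y\times D^n$ leaves a cobordism $U$ from $Y\times S^{n-1}$ to $Y'\times S^{n-1}$.

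Since $n\geq3$, both boundary inclusions are isomorphisms on fundamental groups. The inclusion $T\subset Y'\times D^n$ is a homotopy equivalence, so $H_*(U,\partial T;\Z\pi_1)=0$ by excision, and the same holds for the other boundary component by duality. Thus $U$ is an $h$-cobordism. As $\chi(S^3)=0$, the product formula \cite{KS} shows that $U\times S^3$ has trivial Whitehead torsion. Writing $Z=Y\times S^3$ and $Z'=Y'\times S^3$, we obtain from the $s$-cobordism theorem a diffeomorphism
\[\Psi:Z\times S^{n-1}\to Z'\times S^{n-1}.\]
The projection $U\times S^3\to Y'$ provides a homotopy $\pr\circ\Psi\simeq h\circ\pr$.

Let $c:Z\times S^{n-1}\to S^{n-1}$ be the last component of $\Psi$. Since $\dim Z<n-1$ and $\Psi$ is an isomorphism on $H^{n-1}$, the map $c$ has degree $\pm1$ on the factor $S^{n-1}$. After composing with a reflection, the degree is $1$. Consider the pull-back of the bundle $\Spin(n)\to S^{n-1}$ along $c$. By construction, $\Psi$ lifts to a diffeomorphism from its total space to $Z'\times\Spin(n)$. By Lemma \ref{lem_KP} it is isomorphic, and hence smoothly isomorphic, to the bundle $Z\times\Spin(n)\to Z\times S^{n-1}$. This gives a diffeomorphism $\Phi$ covering $\Psi$.
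\end{proof}

\subsection{Factors of compact loops}
All the ingredients of the main theorem are now in place.

\begin{Thm}\label{thm_main}
For a closed connected manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is stably parallelizable and admits a multiplication.
\item There is a connected manifold $N$ such that $M\times N$ carries a smooth loop structure.
\item There is a product $G$ of eleven simply connected compact simple Lie groups such that $M\times G$ carries an analytic loop structure.
\end{enumerate}
If these conditions hold and $\mu$ is any multiplication on $M$, then $G$ and the loop structure in (3) can be chosen so that the projection $M\times G\to(M,\mu)$ is an $H$-map.
\end{Thm}

\begin{proof}
Clearly (3) implies (2). A connected smooth loop is an $H$-space, and it is parallelized by the differentials of the left translations at the unit. Since $M$ is a retract of $M\times N$ and a submanifold with trivial normal bundle, (2) implies (1).

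Assume (1) and let $\mu$ be a multiplication on $M$. The manifold $M\times S^3$ is parallelizable, and its projection to $M$ is an $H$-map for the product multiplication. It therefore suffices to treat the case where $M$ is parallelizable of positive dimension, and to find in that case a group $G$ with ten simple factors. We construct a triple fibration in three steps. Let $Y=M\times M$, let $y_1,y_2:Y\to M$ be the projections and let $y_3=\mu$. Each pair $(y_i,y_{i+1}):Y\to M\times M$ is a homotopy equivalence.

First, apply Proposition \ref{prop_stable} to these three homotopy equivalences. With $F_0=S^3\times\Spin(n)$, we obtain trivial bundles
\[(f_i,g_{i+1}):Y\times F_0\to M\times M\]
with fibre $F_0$, such that $f_i\simeq y_i\circ\pr\simeq g_i$ for each $i$.

Next, apply Proposition \ref{prop_regular} to the three pairs $f_i,g_i$, with one spray of rank $k\geq5$ that is strong enough for all of them. Set $F_1=F_0\times S^3\times\Spin(k)$. After composition with the projection $Y\times F_1\to Y\times F_0$, the maps $f_i$ and $g_i$ are regularly homotopic, and the pairs $(f_i,g_{i+1})$ are trivial bundles with fibre $F_1$.

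Finally, apply Proposition \ref{prop_triple} to $V=Y\times F_1$, and call $k'$ the integer that it provides. Set
\[F=F_1\times\Spin(3k')=S^3\times\Spin(n)\times S^3\times\Spin(k)\times\Spin(3k')\]
and $W=Y\times F$. Composing with $\Spin(3k')\to S^{3k'-1}$, we get maps $x_i:W\to M$ such that $(x_i,x_{i+1})$ is regularly homotopic to $(f_i,g_{i+1})\circ\pr$. By \S\ref{subsec_submersions}, each $(x_i,x_{i+1})$ is a trivial bundle with fibre $F$. Moreover $x_i\simeq y_i\circ\pr$, so that $x_3\simeq\mu\circ(x_1,x_2)$.

Proposition \ref{prop_loop} now gives the required loop structure on $M\times F\times F$. The group $F$ is simply connected and has five simple factors, which completes the proof.
\end{proof}

\begin{Rk}
The dimension of $G$ depends on $M$ and $\mu$ through the strength of the sprays. The theorem does not say which manifolds $M$ are themselves loops.
\end{Rk}

\subsection{Finite $H$-spaces}
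To pass from manifolds to arbitrary finite $H$-spaces, we need not know whether the latter are homotopy equivalent to manifolds. The following standard observation suffices.

\begin{Lma}\label{lem_surgery}
If $X$ is a finite $H$-space, then $X\times S^3$ is homotopy equivalent to a closed stably parallelizable manifold.
\end{Lma}

\begin{proof}
By theorems of Browder \cite{Br} and Browder--Spanier \cite{BS}, $X$ is an oriented Poincar\'e complex with trivial Spivak normal fibration; see also \cite{CW,BKNP}. If its formal dimension $d$ is at most $1$, it is homotopy equivalent to a point or a circle. Otherwise choose a degree one normal map to $X$ with respect to the trivial vector bundle, and multiply it by $(D^4,S^3)$. The target pair $(X\times D^4,X\times S^3)$ has dimension $d+4\geq6$, and its boundary inclusion is an isomorphism on fundamental groups. By Wall's $\pi$--$\pi$ theorem \cite[Theorem 3.3]{W}, the normal map is normally bordant to a homotopy equivalence of pairs. The boundary of the source of this equivalence is the desired manifold.
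\end{proof}

\begin{Cor}\label{cor_finite}
For every finite $H$-space $(X,\mu)$ there are a compact analytic loop $L$, a product $G$ of twelve simply connected compact simple Lie groups, and a homotopy equivalence $L\to X\times G$ whose first component is an $H$-map. In particular, a connected finite complex admits a multiplication if and only if it is a homotopy retract of a compact connected analytic loop.
\end{Cor}

\begin{proof}
Transport the product multiplication of $X\times S^3$ to the manifold of Lemma \ref{lem_surgery} and apply Theorem \ref{thm_main}. The last statement follows since a homotopy retract of an $H$-space is an $H$-space.
\end{proof}

\section{Particular cases}\label{sec_particular}
Corollary \ref{cor_finite} carries the known exotic phenomena of finite $H$-spaces over to compact analytic loops. We give three instances.

\subsection{Multiplications on spheres}
There are $12$ homotopy classes of multiplications on $S^3$ and $120$ on $S^7$ \cite{J1}. The quaternions and octonions provide two on each sphere, namely the usual product and its opposite. Theorem \ref{thm_main} gives all of them.

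\begin{Cor}
Let $\mu$ be any multiplication on $S^m$, where $m=3$ or $7$. For some simply connected compact Lie group $G$ there is an analytic loop structure on $S^m\times G$ for which the projection to $(S^m,\mu)$ is an $H$-map.
\end{Cor}

\subsection{Torsion}
The integral homology of a simply connected compact Lie group has no $p$-torsion for $p\geq7$ \cite{Bo}. The same therefore holds for simply connected classical loops.

\begin{Cor}\label{cor_torsion}
For every prime $p$ there is a simply connected compact analytic loop with $p$-torsion in its integral homology.
\end{Cor}

\begin{proof}
For $p=2$ take the group $\mathrm G_2$. For each odd $p$, Harper's construction \cite{Ha} gives a simply connected finite $H$-space with $p$-torsion in its integral homology, and we apply Corollary \ref{cor_finite} to it.
\end{proof}

\subsection{Rational cohomology}
One might expect the large factor $G$ to hide any exotic behaviour of the rational cohomology. It does not, because its number of simple factors is bounded. We use an $H$-space obtained from the work of Dwyer and Wilkerson by the usual mixing of homotopy types; compare \cite{Z} and \cite{ABGP}.

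\begin{Lma}\label{lem_DW}
There is a simply connected finite $H$-space which is rationally equivalent to $S^7\times S^{11}\times S^{27}$.
\end{Lma}

\begin{proof}
By \cite{DW} there is a $7$-connected $2$-complete space $B$ such that $D=\Omega B$ has finite mod $2$ cohomology, and whose homotopy groups are finitely generated modules over the $2$-adic integers $\Z_2$, of rank one in degrees $8,12,28$ and of rank zero otherwise. As these degrees are even, the rationalization $B_\Q$ is a product of Eilenberg--Mac Lane spaces. Hence
\[D_\Q\simeq K(\Q_2,7)\times K(\Q_2,11)\times K(\Q_2,27)\]
as $H$-spaces. An odd sphere with $2$ inverted is an $H$-space \cite{Ad}, and so is therefore $S=(S^7\times S^{11}\times S^{27})[\frac12]$. The product of the three fundamental classes is an $H$-map $S\to D_\Q$, since these classes are primitive for reasons of degree.

Let $X$ be the homotopy pull-back of the $H$-maps $S\to D_\Q\leftarrow D$. It is an $H$-space. From $\Z[\frac12]+\Z_2=\Q_2$, $\Z[\frac12]\cap\Z_2=\Z$ and the Mayer--Vietoris sequence, we see that $X$ is simply connected with finitely generated homotopy groups. The map $X\to S$ is an equivalence after inverting $2$, and $X\to D$ is a mod $2$ equivalence. Thus $H_*(X;\F_p)$ vanishes above a fixed degree for all $p$, and $X$ is finite.
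\end{proof}

\begin{Cor}\label{cor_rational}
There is a simply connected compact analytic loop whose rational cohomology algebra is not isomorphic to that of any classical loop, and in particular not to that of any product of compact Lie groups and $7$-spheres.
\end{Cor}

\begin{proof}
A compact simple Lie group has $\rk\pi_3=1$. It has $\rk\pi_{11}\leq2$, since no exponent of an irreducible root system occurs more than twice. Both ranks vanish for $S^7$ and for tori. Hence every classical loop satisfies
\[\rk\pi_{11}\leq2\rk\pi_3.\]
Let $X$ be as in Lemma \ref{lem_DW} and apply Corollary \ref{cor_finite} to $X^{25}$. The resulting loop $L\simeq X^{25}\times G$ is simply connected, with $\rk\pi_3(L)=12$ and $\rk\pi_{11}(L)\geq25$. The rational homotopy groups of an $H$-space are dual to the indecomposables of its rational cohomology, and the claim follows.
\end{proof}

\appendix

\section{A consequence of the Kahn--Priddy theorem}
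We write $\{A,B\}$ for the group of stable homotopy classes of based maps. The Kahn--Priddy theorem \cite{KP} states that the map $Q(\RP^\infty)\to Q_0S^0$ induced by the transfer of the double cover $S^\infty\to\RP^\infty$ has a right homotopy inverse after localization at $2$. Let $Z$ be a connected finite complex. Then the transfer
\begin{equation}\label{eq_transfer}
\{Z,\RP^\infty_+\}\to\{Z,S^0\}
\end{equation}
is surjective after localization at $2$. The transfer has degree $2$ on the $0$-cell, so its image also contains $2\{Z,S^0\}$. Hence \eqref{eq_transfer} is surjective.

\begin{Lma}\label{lem_KP}
For each $D$ there is an integer $n\geq D+3$ with the following property. Let $Z$ be a connected finite complex of dimension at most $D$, let $a:Z\times S^{n-1}\to S^{n-1}$ be the projection, and let $c:Z\times S^{n-1}\to S^{n-1}$ be any map of degree one on the second factor. Then the pull-backs of the principal $\Spin(n-1)$-bundle $\Spin(n)\to S^{n-1}$ along $a$ and $c$ are isomorphic.
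\end{Lma}

\begin{proof}
Let $l=D+2$ and let $\gamma$ be the tautological line bundle on $\RP^l$. Since $\widetilde{KO}(\RP^l)$ is finite, we can choose $n\geq D+3$ such that $n\gamma$ is stably trivial. The stunted projective space $P=\RP^{n+l-1}/\RP^{n-2}$ embeds in the Stiefel manifold $\Spin(n+l)/\Spin(n-1)$, in such a way that its bottom cell $\iota:S^{n-1}\to P$ is $\Spin(n)/\Spin(n-1)$ \cite{J2}. Our bundle therefore extends over $P$, and it suffices to prove that $\iota c\simeq\iota a$. The space $P$ is $(n-2)$-connected and $\dim(Z\times S^{n-1})\leq2n-4$. By Freudenthal's theorem it is thus enough to prove this stably.

We may assume that $c$ is based. The stable class $c-a$ vanishes on $Z$ for reasons of dimension, and on $S^{n-1}$ by the assumption on the degree. It therefore comes from an element
\[\theta\in\{Z\wedge S^{n-1},S^{n-1}\}=\{Z,S^0\},\]
and we must show that $\iota$ annihilates $\theta$.

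Now $P$ is the Thom space of $(n-1)\gamma$ \cite{At}, so its suspension spectrum is $\Sigma^n(\RP^l)^{-\gamma}$. The sphere bundle of $\gamma$ is $S^l$. Twisting the cofibre sequence $S(\gamma)_+\to\RP^l_+\to(\RP^l)^\gamma$ by $-\gamma$, we obtain the standard cofibre sequence of spectra
\[(\RP^l)^{-\gamma}\longrightarrow\Sigma^\infty\RP^l_+\xrightarrow{\ \tau\ }\Sigma^\infty S^l_+\xrightarrow{\ j\ }\Sigma(\RP^l)^{-\gamma},\]
where $\tau$ is, up to sign, the transfer of the double cover. The restriction of $j$ to a point of $S^l$ is the bottom cell, that is, $\pm\Sigma^{1-n}\iota$. Since $l\geq\dim Z+2$, we have $\{Z,S^l_+\}=\{Z,S^0\}$ and $\{Z,\RP^l_+\}=\{Z,\RP^\infty_+\}$. By the surjectivity of \eqref{eq_transfer}, $\theta$ lies in the image of $\tau$, and hence $j\theta=0$.
\end{proof}

\begin{thebibliography}{ABGP}

\bibitem[Ad]{Ad} J.\ F.\ Adams, \emph{The sphere, considered as an $H$-space mod $p$}, Quart.\ J.\ Math.\ Oxford (2) \textbf{12} (1961), 52--60.

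\bibitem[Al]{Al} A.\ A.\ Albert, \emph{Quasigroups. I}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{54} (1943), 507--519.

\bibitem[ABGP]{ABGP} K.\ K.\ S.\ Andersen, T.\ Bauer, J.\ Grodal and E.\ K.\ Pedersen, \emph{A finite loop space not rationally equivalent to a compact Lie group}, Invent.\ Math.\ \textbf{157} (2004), 1--10.

\bibitem[At]{At} M.\ F.\ Atiyah, \emph{Thom complexes}, Proc.\ London Math.\ Soc.\ (3) \textbf{11} (1961), 291--310.

\bibitem[BKNP]{BKNP} T.\ Bauer, N.\ Kitchloo, D.\ Notbohm and E.\ K.\ Pedersen, \emph{Finite loop spaces are manifolds}, Acta Math.\ \textbf{192} (2004), 5--31.

\bibitem[Bo]{Bo} A.\ Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math.\ J.\ (2) \textbf{13} (1961), 216--240.

\bibitem[Br]{Br} W.\ Browder, \emph{Torsion in $H$-spaces}, Ann.\ of Math.\ (2) \textbf{74} (1961), 24--51.

\bibitem[BS]{BS} W.\ Browder and E.\ Spanier, \emph{$H$-spaces and duality}, Pacific J.\ Math.\ \textbf{12} (1962), 411--414.

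\bibitem[CW]{CW} S.\ Cappell and S.\ Weinberger, \emph{Which $H$-spaces are manifolds? I}, Topology \textbf{27} (1988), 377--386.

\bibitem[DW]{DW} W.\ G.\ Dwyer and C.\ W.\ Wilkerson, \emph{A new finite loop space at the prime two}, J.\ Amer.\ Math.\ Soc.\ \textbf{6} (1993), 37--64.

\bibitem[FS]{FS} \'A.\ Figula and K.\ Strambach, \emph{Loops as sections in compact Lie groups}, arXiv:1502.06911.

\bibitem[Gr]{Gr} M.\ Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J.\ Amer.\ Math.\ Soc.\ \textbf{2} (1989), 851--897.

\bibitem[Ha]{Ha} J.\ R.\ Harper, \emph{$H$-spaces with torsion}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{22} (1979), no.\ 223.

\bibitem[HR]{HR} P.\ Hilton and J.\ Roitberg, \emph{On principal $S^3$-bundles over spheres}, Ann.\ of Math.\ (2) \textbf{90} (1969), 91--107.

\bibitem[Hi]{Hi} M.\ W.\ Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

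\bibitem[Ho]{Ho} K.\ H.\ Hofmann, \emph{Topologische Loops}, Math.\ Z.\ \textbf{70} (1958), 13--37.

\bibitem[HS]{HS} K.\ H.\ Hofmann and K.\ Strambach, \emph{Topological and analytical loops}, in: Quasigroups and Loops: Theory and Applications, Heldermann, 1990, 205--262.

\bibitem[Hp]{Hp} H.\ Hopf, \emph{\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann.\ of Math.\ (2) \textbf{42} (1941), 22--52.

\bibitem[Hu]{Hu} S.\ Hudson, \emph{Topological loops with invariant uniformities}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{109} (1963), 181--190.

\bibitem[J1]{J1} I.\ M.\ James, \emph{Multiplication on spheres. II}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{84} (1957), 545--558.

\bibitem[J2]{J2} I.\ M.\ James, \emph{The Topology of Stiefel Manifolds}, London Math.\ Soc.\ Lecture Note Series 24, Cambridge University Press, 1976.

\bibitem[KP]{KP} D.\ S.\ Kahn and S.\ B.\ Priddy, \emph{The transfer and stable homotopy theory}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{83} (1978), 103--111.

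\bibitem[KS]{KS} K.\ W.\ Kwun and R.\ H.\ Szczarba, \emph{Product and sum theorems for Whitehead torsion}, Ann.\ of Math.\ (2) \textbf{82} (1965), 183--190.

\bibitem[Mal]{Mal} A.\ I.\ Malcev, \emph{Analytic loops}, Mat.\ Sb.\ (N.S.) \textbf{36(78)} (1955), 569--576.

\bibitem[Maz]{Maz} B.\ Mazur, \emph{Stable equivalence of differentiable manifolds}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{67} (1961), 377--384.

\bibitem[Mi]{Mi} J.\ Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[NS]{NS} P.\ T.\ Nagy and K.\ Strambach, \emph{Loops in Group Theory and Lie Theory}, de Gruyter, 2002.

\bibitem[Sc]{Sc} H.\ Scheerer, \emph{Transitive actions on Hopf homogeneous spaces}, Manuscripta Math.\ \textbf{4} (1971), 99--134.

\bibitem[W]{W} C.\ T.\ C.\ Wall, \emph{Surgery on Compact Manifolds}, second edition, American Mathematical Society, 1999.

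\bibitem[Z]{Z} A.\ Zabrodsky, \emph{Hopf Spaces}, North-Holland Mathematics Studies 22, North-Holland, 1976.

\end{thebibliography}

\end{document}
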